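\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Frankl's Conjecture for subgroup lattices]{An elementary proof of Frankl's Conjecture for subgroup lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that subgroup lattices of finite groups satisfy
Frankl's Union-Closed Conjecture. The original proof, by Abdollahi,
Woodroofe and Zaimi, depends on the Classification of Finite Simple Groups.
Ours averages over a Sylow subgroup, and needs only the Sylow theorems and
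the existence part of the Schur--Zassenhaus Theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Frankl's Conjecture}

Throughout, groups and lattices are finite. An element $a\neq\hat{0}$ of a
lattice is \emph{join-irreducible} if it is not the join of two strictly
smaller elements. In the language of lattices, Frankl's problem of 1979
reads as follows.

\begin{conjecture}[Frankl's Conjecture]\label{conj:Frankl}
Every lattice $L$ with more than one element has a join-irreducible $a$
such that $\left|[a,\hat{1}]\right|\leq\frac{1}{2}|L|$.
\end{conjecture}

Bruhn and Schaudt \cite{BS} survey the history of the problem and its
equivalent forms. Poonen \cite{Poonen} proved the conjecture for
distributive and for geometric lattices, and Reinhold \cite{Reinhold} for
dually semimodular lattices. For arbitrary lattices, the work of Gilmer
\cite{Gilmer} gives the statement with $\frac{1}{2}$ replaced by a larger
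constant that is still less than $1$. See \cite[Section 6]{Samotij} for
subsequent progress.

\subsection{Subgroup lattices}

We write $L(G)$ for the lattice of subgroups of a group $G$, so that
$H\vee K=\langle H,K\rangle$. Our purpose is to give a simple proof of the
main theorem of \cite{AWZ}.

\begin{thm}[Abdollahi, Woodroofe and Zaimi]\label{thm:Main}
For every nontrivial group $G$, the lattice $L(G)$ satisfies Frankl's
Conjecture.
\end{thm}

The proof in \cite{AWZ} has two steps. A lattice-theoretic argument with
left-modular elements handles any group with a nontrivial quotient
generated by two elements of prime-power order. Every simple group is then
seen to have such generators, by King's theorem \cite{King} that a
nonabelian simple group is generated by an involution and an element of
prime order. King's theorem rests on the Classification of Finite Simple
Groups, together with a long series of papers on the individual families.
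We know of no earlier proof of Theorem~\ref{thm:Main} that avoids the
Classification.

\subsection{Sylow subgroups, averaging, and Frankl's Conjecture}

The proof given here makes no reduction to simple groups and does not look
for generators. We show instead that the required inequality holds on
average over a Sylow subgroup.

\begin{thm}[Sylow Averaging Theorem]\label{thm:Average}
Let $P\neq1$ be a Sylow $p$-subgroup of a group $G$. If $p$ is odd, or if
$P$ is normal in $G$, then
\begin{equation}\label{eq:Average}
\frac{1}{|P|-1}\sum_{1\neq x\in P}\bigl|[\langle x\rangle,G]\bigr|
\;\leq\;\frac{1}{2}\,|L(G)|.
\end{equation}
\end{thm}

The idea is to sort the subgroups $K$ of $G$ according to the join
$K\vee P$. In each class, one subgroup contains all of $P$, and the others
contain at most a $1/p$ fraction of it. We only need a few of the latter to
make up for the former.

Sorting by a join has a precedent in the injections of \cite{Reinhold} and
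\cite{AWZ}, which are undone by joining with a fixed lattice element.
Averaging is also a standard approach to Frankl's Conjecture; see
\cite{BS,Czedli}. The new ingredient is to use the same Sylow subgroup for
both purposes.

\subsection{Stronger forms of the conjecture}

The method gives somewhat more than Theorem~\ref{thm:Main}. Poonen
\cite{Poonen} conjectured that the inequality in
Conjecture~\ref{conj:Frankl} can be made strict unless $L$ is Boolean. We
confirm this for subgroup lattices.

\begin{cor}\label{cor:Strict}
Unless $G$ is cyclic of squarefree order, some join-irreducible of $L(G)$
lies in strictly fewer than half of the subgroups of $G$.
\end{cor}

With one more argument, the prime may be chosen freely.

\begin{prop}\label{prop:AllPrimes}
Inequality \eqref{eq:Average} holds for every nontrivial Sylow subgroup
$P$ of $G$. Thus, for each prime $p$ dividing $|G|$, some $p$-element lies
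in at most half of the subgroups of $G$.
\end{prop}

It is asked in \cite{AWZ} whether the unweighted average over all
join-irreducibles of $L(G)$ obeys the same bound. We do not settle that
question.

\subsection{Organization}

Section~\ref{sec:Groups} contains the group theory that we need, and
deduces Theorem~\ref{thm:Main} from Theorem~\ref{thm:Average}.
Section~\ref{sec:Proof} proves Theorem~\ref{thm:Average}.
Corollary~\ref{cor:Strict} and Proposition~\ref{prop:AllPrimes} play no
part in either proof, and are left to Section~\ref{sub:General}.

\section{Groups, Sylow subgroups, and subgroup lattices}\label{sec:Groups}

\subsection{Joining with a Sylow subgroup}

Given a Sylow subgroup $P$ of a group $H$, we want proper subgroups $K$
with $K\vee P=H$. When $P$ is normal, a textbook result provides one
\cite[Section 3B]{Isaacs}.

\begin{lem}[Schur--Zassenhaus]\label{lem:SZ}
If $P$ is a normal Sylow subgroup of $H$, then $H$ has a subgroup $C$ with
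$CP=H$ and $C\cap P=1$.
\end{lem}

This is a special case of the elementary existence part of the
Schur--Zassenhaus Theorem. We make no use of the conjugacy part. When $P$
is not normal, the usual Frattini argument provides several subgroups.

\begin{lem}\label{lem:Frattini}
If $P$ is a non-normal Sylow $p$-subgroup of $H$, then there are at least
$p$ proper subgroups $K$ of $H$ with $K\vee P=H$.
\end{lem}

\begin{proof}
Choose a maximal subgroup $M$ of $H$ containing $N_H(P)$, and an element
$h\in H\setminus M$. Put $K=h^{-1}Mh$. If $P\leq K$, then $hPh^{-1}$ and
$P$ are Sylow $p$-subgroups of $M$, and so are conjugate in $M$. This gives
$m\in M$ with $mh\in N_H(P)\leq M$, contrary to the choice of $h$. Hence
$P\not\leq K$, and $K\vee P=H$ because $K$ is maximal.

In particular $K\neq M$, so $K$ is not normal in $H=K\vee P$. Therefore $P$
does not normalize $K$, and $K$ has at least $p$ conjugates under the
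$p$-group $P$. Each of these is a proper subgroup whose join with $P$ is
$H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}

Let $P$ be a Sylow $p$-subgroup for the largest prime $p$ dividing $|G|$.
Either $p$ is odd or $P=G$, so Theorem~\ref{thm:Average} applies. It yields
a nonidentity $x\in P$ with
$\bigl|[\langle x\rangle,G]\bigr|\leq\frac{1}{2}|L(G)|$. The subgroups of
the cyclic $p$-group $\langle x\rangle$ form a chain, so $\langle x\rangle$
is join-irreducible. \qed

\section{Proof of Theorem~\ref{thm:Average}}\label{sec:Proof}

Give each subgroup $K$ of $G$ the \emph{weight}
\[
w(K)=\frac{|K\cap P|-1}{|P|-1},
\]
which is the proportion of nonidentity elements of $P$ that lie in $K$. By
double counting, the left side of \eqref{eq:Average} equals
$\sum_{K\leq G}w(K)$. The sets
\[
\F_H=\{K\leq G: K\vee P=H\},\qquad P\leq H\leq G,
\]
partition $L(G)$, so it suffices to show that the average weight on each
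$\F_H$ is at most $\frac{1}{2}$.

The member $H$ of $\F_H$ has weight $1$. No other member $K$ contains $P$,
so each of them has
\begin{equation}\label{eq:Weight}
w(K)<\frac{|K\cap P|}{|P|}\leq\frac{1}{p}\leq\frac{1}{2}.
\end{equation}

If $P$ is normal in $H$, then Lemma~\ref{lem:SZ} gives a member $C$ of
$\F_H$ of weight $0$. The pair $H,C$ has average weight $\frac{1}{2}$, and
any remaining members have weight less than $\frac{1}{2}$, as required.

If $P$ is not normal in $H$, then $p$ is odd by hypothesis. By
Lemma~\ref{lem:Frattini}, the set $\F_H$ has $r\geq p\geq3$ members other
than $H$. By \eqref{eq:Weight}, its total weight is less than
\[
1+\frac{r}{3}\;\leq\;\frac{1+r}{2}\;=\;\frac{1}{2}|\F_H|.
\]
This completes the proof of Theorem~\ref{thm:Average}, and hence of
Theorem~\ref{thm:Main}. \qed

\subsection{Generalizations}\label{sub:General}

We keep the notation above. The strict form of the conjecture follows by
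checking when equality holds.

\begin{proof}[Proof (of Corollary~\ref{cor:Strict})]
Suppose that every join-irreducible lies in at least half of the subgroups,
and let $P$ be as in Theorem~\ref{thm:Average}. Then every $\F_H$ has
average weight exactly $\frac{1}{2}$. By the proof above, this forces $P$
to be normal in $H$ and $\F_H=\{H,C\}$. Taking $H=P$ shows that $|P|=p$.
Taking $H=G$ shows that $P$ is normal and has a unique complement, which is
then also normal. Thus $P$ is central of prime order.

This applies to all nontrivial Sylow subgroups of odd order. A Sylow
$2$-subgroup is therefore normal, and so it too is trivial or central of
prime order. Hence $G$ is cyclic of squarefree order.
\end{proof}

For the prime $2$ we use the Frattini subgroup $\Phi(K)$, that is, the
intersection of the maximal subgroups of $K$. Recall that $\Phi(K)$ is a
nilpotent normal subgroup of $K$.

\begin{proof}[Proof (of Proposition~\ref{prop:AllPrimes})]
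We may assume that $p=2$. By \eqref{eq:Weight}, it is enough to find in each
$\F_H$ either one member of weight $0$ or two members of weight at most
$\frac{1}{4}$. Let $K$ be minimal in $\F_H$, and put $R=K\cap P$. We may
assume that $R\neq1$.

A maximal subgroup $M$ of $K$ not containing $R$ would have $M\vee R=K$,
and so would lie in $\F_H$. Hence $R\leq\Phi(K)$. The Sylow $2$-subgroup
$S$ of $\Phi(K)$ therefore contains $R$, and it is normal in $K$. It is not
a Sylow subgroup of $K$: otherwise, a maximal subgroup of $K$ containing a
complement to $S$ would also contain $S$. It follows that $K\cap P$ is not
a Sylow subgroup of $K$, so $K$ is not normal in $H=K\vee P$. Thus $P$ does
not normalize $K$.

If $|P:R|\geq4$, then $K$ and any other $P$-conjugate of $K$ are two members
of $\F_H$ of weight at most $\frac{1}{4}$. Otherwise
$|R|\leq|S|<|P|\leq2|R|$, so that $R=S$ and $|P:R|=2$. Now $R$ is normal in
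both $K$ and $P$, hence in $H$. The order of $H/R$ is twice an odd number,
so $H/R$ has a subgroup $N/R$ of index $2$. By Lemma~\ref{lem:SZ}, there is
a complement $C$ to $R$ in $N$. Then $C\vee P=N\vee P=H$, and $w(C)=0$
because $|C|$ is odd.
\end{proof}

\end{document}
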